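# The second Brauer-Thrall conjecture in functorially finite resolving subcategories

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove the second Brauer-Thrall conjecture for all functorially finite resolving subcategories over algebras of finite global dimension over an algebraically closed field. In Chapter 1 we show that a vector space category without infinite families of subspaces admits a positive grading. In Chapter 2 we use this grading to prove that such a category has finite type, and we extend the result to submodule problems.

In Chapter 3 we prove that an infinite torsion class of the form $\{M \mid \mathrm{Hom}(M,L)=0\}$ contains infinitely many indecomposable modules of the same length, and we deduce the main result. The classical theorem of Bautista and Bongartz is not used; it follows as a special case.

## Introduction

The second Brauer-Thrall conjecture says that a representation infinite algebra has, for infinitely many $n$, infinitely many indecomposable modules of length $n$. Over algebraically closed fields it was proved by Bautista [Ba85] and Bongartz [Bo85], by means of covering theory and multiplicative bases [BGRS85]. These methods need control over the whole module category. They do not apply to a subcategory such as $\mathfrak F(\Delta)$, the standard-filtered modules of a quasi-hereditary algebra, because the surrounding algebra may be wild while the subcategory is finite.

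Krebs [K15] developed the Auslander-Reiten theory of functorially finite resolving subcategories $\Omega$. He proved the first Brauer-Thrall conjecture for them, and he showed that one infinite family of indecomposable modules of equal length produces infinitely many such families. The existence of a first family in an infinite $\Omega$ was left open in [K15, Section 4.5] as the second Brauer-Thrall conjecture for subcategories.

We prove this conjecture for every $\Omega$ over an algebra of finite global dimension. Over an arbitrary algebra we prove it when $\Omega$ has finite global dimension relative to one of its modules, and when $\Omega$ is closed under submodules (Theorem 3.2.2). The remaining cases of infinite global dimension are not settled here.

The proof passes from resolving subcategories to torsion classes, then to submodule problems, and finally to vector space categories. The statement for vector space categories and the idea of reducing to them are due to Nazarova and Roiter [NR75], see also [R80]. Their argument is generally regarded as incomplete, so we give an independent proof. We also avoid the later finiteness criteria discussed in [NR02]. Other borrowed ideas are credited where they occur.

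Throughout, $K$ is an algebraically closed field and $D=\mathrm{Hom}_K(-,K)$. Algebras and modules are finite dimensional, and $l(M)$ is the length of $M$. Additive categories are $K$-linear, Hom-finite and Krull-Schmidt. Subcategories are full and closed under direct sums and summands. A category is **finite** if it has only finitely many indecomposable objects up to isomorphism. A subcategory of $A$-mod is **discrete** if it has only finitely many of each length. It is **resolving** if it contains $A$ and is closed under extensions and kernels of epimorphisms.

# Chapter 1. Gradings of vector space categories

## 1.1 Systems and their subspaces

**Definition 1.1.1.** A **system** $\mathcal C$ consists of

- a finite set $X$ of **sites**,
- finitely many **pieces** $c$, each with a non-zero vector space $W(c)=\bigoplus_{x\in X}W_x(c)$, and
- subspaces $\mathcal C(c,d)\subseteq\bigoplus_x\mathrm{Hom}_K(W_x(c),W_x(d))$,

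such that the pieces are the objects of a category, are pairwise non-isomorphic and have local endomorphism rings. A system with one site is a **vectroid**.

A **$\mathcal C$-space** is a pair $(P,U)$, where $P$ is a direct sum of pieces and $U=\bigoplus U_x$ with $U_x\subseteq W_x(P)$. A morphism $(P,U)\to(P',U')$ is a morphism $P\to P'$ mapping $U$ into $U'$. We call $\mathcal C$ **discrete** if for each $P$ the group $\mathrm{Aut}(P)$ has finitely many orbits on these subspaces.

A functor $H$ from a finite category to vector spaces defines a vectroid. Its pieces are the indecomposable objects $Y$ with $H(Y)\ne0$, and its morphisms are the maps $H(f)$. The functor from pairs $(Y,U\subseteq H(Y))$ to spaces of this vectroid is full and dense, and it kills only finitely many indecomposable objects. So we need not distinguish the two problems.

For a $\mathcal C$-space $(P,U)$ consider the natural map
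$$\partial_U:\mathrm{End}(P)\to\bigoplus_x\mathrm{Hom}_K(U_x,W_x(P)/U_x)$$
to the tangent space of the product of Grassmannians. Its kernel is $\mathrm{End}(P,U)$, which has the same dimension as the stabilizer of $U$. Hence the image of $\partial_U$ is the tangent space to the orbit of $U$.

For $P=\bigoplus c^{m_c}$ and $w_x=\dim W_x(P)$, the **Tits form** is
$$Q(m,u)=\dim\mathrm{End}(P)-\sum_xu_x(w_x-u_x).$$
The dimension vector of $(P,U)$ is $(m,u)$ with $u_x=\dim U_x$. A quadratic form is **weakly positive** if it is positive on all non-zero vectors with non-negative integer entries. A **root** is such a vector of value $1$.

**Lemma 1.1.2.** *If $\mathcal C$ is discrete, then $Q$ is weakly positive, and the dimension vector of a $\mathcal C$-space with endomorphism ring $K$ is a root.*

**Proof:** Suppose $P\neq0$ and $u_x\le w_x$ for all $x$. There is a dense orbit, and $Q(m,u)$ is the dimension of the endomorphism ring of its points. Replacing an entry $u_x>w_x$ by $w_x$ strictly decreases $Q$, so $Q$ is weakly positive. If $\mathrm{End}(P,U)=K$, then the orbit of $U$ has dimension $\dim\mathrm{End}(P)-1$, which gives $Q(m,u)\le1$. $\Box$

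## 1.2 Morphisms in a discrete vectroid

For the rest of the chapter $\mathcal C$ is a discrete vectroid. Under the assumption of finite type, the bound in Lemma 1.2.1(a) and a description of morphisms as in Lemma 1.2.2 are known, see Roiter and Sergeichuk [RS94].

Distinct $\mathrm{End}(c)$-submodules $U$ of $W(c)$ give non-isomorphic spaces $(c,U)$. So there are only finitely many, and $W(c)$ is uniserial. A general element of $\mathrm{rad}\,\mathrm{End}(c)$ therefore acts as a single Jordan block. We fix such an element and a Jordan basis for each $c$. The basis vectors are the **points** of $c$, and $\mathcal P$ is the set of all points.

For points $p$ of $c$ and $q$ of $d$ write $q\le p$ if $q\in\mathcal C(c,d)p$. This is a partial order. Since $\mathcal C(c,d)p$ is a submodule of $W(d)$, it is spanned by points. Thus $q\le p$ holds if and only if some morphism has a non-zero matrix entry from $p$ to $q$.

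Write $p\parallel q$ if $p$ and $q$ are incomparable, and $p\sim q$ if they are distinct points of one piece. A sequence
$$p_1\sim p_1'\parallel p_2\sim p_2'\parallel\dots\parallel p_n\sim p_n'$$
is an **alternating path**. It is an **alternating cycle** if also $p_n'\parallel p_1$. A piece with three points is a **triad**.

**Lemma 1.2.1.**

*(a) Every piece has at most three points.*

*(b) There is no alternating cycle.*

*(c) There is no sequence $p\parallel p_1\sim p_1'\parallel\dots\parallel p_n\sim p_n'\parallel q$ with $n\ge0$ in which $p$ and $q$ are points of triads. In particular, any two points of triads are comparable.*

**Proof:** Let $P=\bigoplus c_i\otimes V_i\neq0$, where the pieces $c_i$ need not be distinct. Partition the pairs $(i,p)$, with $p$ a point of $c_i$, into blocks such that distinct members of a block have incomparable points. For a block $b$ put $W_b=\bigoplus_{(i,p)\in b}p\otimes V_i$ and choose $u_b\le\dim W_b$.

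The subspaces $U=\bigoplus U_b$ with $U_b\subseteq W_b$ of dimension $u_b$ form an irreducible variety, so an open part of it lies in one orbit. At a point of this part, $T=\bigoplus_b\mathrm{Hom}_K(U_b,W_b/U_b)$ is contained in the image of $\partial_U$. By incomparability, the component $W_b\to W_b$ of an endomorphism of $P$ is diagonal. It acts on $p\otimes V_i$ by an element of $\mathrm{End}(V_i)$ that does not depend on $p$. Hence $\bigoplus\mathrm{End}(V_i)\to T$ is surjective. It kills the identity, so
$$\sum_i(\dim V_i)^2>\sum_bu_b(\dim W_b-u_b).$$

For (a) take one piece, $\dim V_1=2$, blocks of size one and $u_b=1$.

For (b) take the $n$ pieces along the cycle with $\dim V_i=1$. Use one block with $u_b=1$ for each sign $\parallel$, and singletons with $u_b=0$ otherwise. This gives $n>n$.

For (c) take the $n+2$ pieces with $\dim V_i=2$. Use one block with $u_b=2$ for each sign $\parallel$, singletons with $u_b=1$ for the four unused points of the outer triads, and singletons with $u_b=0$ otherwise. This gives $4(n+2)>4(n+1)+4$. $\Box$

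A **cell** from $c$ to $d$ is a pair $(p,q)$ of points of $c$ and $d$ with $q<p$.

**Lemma 1.2.2.** *Let $H$ be the space of non-isomorphisms $c\to d$. Then $H$ consists of all matrices supported on the cells from $c$ to $d$, or of all those satisfying one linear equation. Such an equation involves two or three cells, which have distinct first entries and distinct second entries.*

**Proof:** Let $p_1<\dots<p_m$ and $q_1<\dots<q_n$ be the points of $c$ and $d$. Let $x$ and $y$ act on $\mathrm{Hom}_K(W(c),W(d))$ by composition with the chosen Jordan blocks. This identifies the space with $K[x,y]/(x^m,y^n)$, where $x^ay^b$ is the matrix unit $p_{a+1}\mapsto q_{n-b}$. Then $H$ is an ideal, and the cells span the smallest monomial ideal $\Sigma$ containing it. We may assume $H\ne0$.

Call the minimal monomial generators of $\Sigma$ its corners, and put $\mathfrak m=(x,y)$. Choose $f\in H$ with non-zero coefficients at all corners. It suffices to show that $\mathfrak m\Sigma\subseteq H$ and $\dim\Sigma/H\le1$. By Nakayama's lemma the inclusion holds once the ideal $H'=(H\cap\mathfrak m\Sigma)+\mathfrak m^2\Sigma$ equals $\mathfrak m\Sigma$. For at most two corners the inequality then follows from $f\in H$. The case of one corner is clear.

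Suppose there are two corners $\mu=x^ay^b$ and $\nu=x^{a'}y^{b'}$, with $a>a'$ and $b<b'$. If $x\mu=0$, then $xf$ shows that $x\nu\in H'$. Now either $y\nu=0$, or $b'=b+1$ and $y\mu$ is a multiple of $x\nu$. In both cases $yf$ shows that $y\mu,y\nu\in H'$. The case $y\nu=0$ is symmetric.

If $x\mu\ne0\ne y\nu$, then $m=n=3$, $\mu=x$ and $\nu=y$. By Lemma 1.2.1(c) we have $q_2<p_1<q_3<p_2$. So the matrix unit $g:q_3\mapsto p_1$ is a morphism. Modulo $\mathfrak m^2\Sigma$ the element $fgf$ is a non-zero multiple of $xy$. Together with $xf$ and $yf$ this gives $H'=\mathfrak m\Sigma$.

If there are three corners, they are $x^2,xy,y^2$, and $q_1<p_1<q_2<p_2<q_3<p_3$. Assume that the image of $H$ in $\Sigma/\mathfrak m\Sigma$ is a line. After rescaling the $q_i$, each endomorphism of $c\oplus d$ acts by one and the same triangular matrix on the three layers $\langle p_i,q_i\rangle$. Then the subspaces $\langle p_1,\,p_2+q_2,\,p_3+\lambda q_3\rangle$ with $\lambda\in K$ lie in distinct orbits, which is impossible.

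So the image has dimension at least two. An element $\alpha x^2+\beta xy+\gamma y^2$ of it yields $\alpha x^2y+\beta xy^2$ and $\beta x^2y+\gamma xy^2$ in $H'$. The triples $(\alpha,\beta,\gamma)$ for which both lie on a given line form a one-dimensional space. Hence $H'=\mathfrak m\Sigma$. $\Box$

The set of cells in this equation is the **link** from $c$ to $d$, and its cells are called **linked**. For example, a triad with endomorphism ring $K[x]/(x^3)$ has the link $\{(p_3,p_2),(p_2,p_1)\}$ to itself.

**Lemma 1.2.3.** *Let $(p,q)$ be linked and $q<r<p$. Then there are links $\{(p,r),(p',r')\}$ and $\{(r,q),(r',q')\}$ with exactly two cells each, and $(p',q')$ belongs to the link of $(p,q)$.*

**Proof:** If $(p,r)$ is not linked, let $f$ be its matrix unit. Otherwise let $f$ be a morphism supported exactly on $(p,r)$ and one other cell of its link. Choose $g$ for $(r,q)$ in the same way. Then $gf$ is supported on $(p,q)$ and at most one other cell. By the equation for $(p,q)$, this other cell exists and lies in the same link. So both $(p,r)$ and $(r,q)$ are linked, and the two additional cells have the same middle point $r'$. As this holds for all choices, neither link has a third cell. $\Box$

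## 1.3 Existence of a positive grading

For a function $\deg:\mathcal P\to\mathbb Z$ we call $\deg p-\deg q$ the **gap** of the cell $(p,q)$.

**Theorem 1.3.1.** *There is a function $\deg$ such that all gaps are positive and all cells of a link have the same gap.*

**Proof:** Call a cell $(p,q)$ short if $p$ covers $q$. Call a link short if all its cells are short, and mixed if it has three cells of which exactly one is short.

Suppose the gaps agree on each short link. By Lemma 1.2.3 and induction on the size of intervals, they agree on each link with two cells. Moreover, each non-short cell of a link with three cells has the same gap as another non-short cell of that link. So it suffices to satisfy two kinds of *conditions*:

- the cells of a short link have equal gaps;
- the short cell of a mixed link has the same gap as one chosen other cell of that link.

For a piece $d$ let $F_d$ be the bipartite graph whose vertices are the points of $d$ and the conditions coming from links to $d$. Each cell $(p,q)$ of a condition is an edge joining that condition to $q$. We first show that $F_d$ is a forest.

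Let $(p,q)$ be the short cell of a mixed link. We then call $q$ special, and we observe:

$(*)$ *There is no other linked cell $(r,q)$ with $r$ in a triad.*

Indeed, $r$ would be comparable with $p$, hence $r>p$. Lemma 1.2.3 would then put $(p,q)$ in a link with two cells.

By $(*)$, any other edge at $q$ belongs to a short link $\{(r,q),(r',q')\}$, and then $r\parallel p$. Let $(p',q')$ be the cell of the mixed link at $q'$. It is not short, so $r'\not\ge p'$. If $r'<p'$, Lemma 1.2.3 gives $r<p$. Thus $r'\parallel p'$, and we obtain an alternating cycle. Consequently a special point is a leaf, and a cycle in $F_d$ can involve only short links. Along such a cycle, consecutive links provide two distinct covers of a common point, and these are incomparable. This again is an alternating cycle. So $F_d$ is a forest.

We look for $\deg$ in the form $\deg p=\sum_{s<p}w_s$ with positive integers $w_s$. The gap of $\gamma=(p,q)$ is then
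$$w_q+\sum_{s\in N(\gamma)}w_s>0,\qquad\text{where } N(\gamma)=\{s\mid s<p,\ s\not\le q\}.$$
For a point $t$ of $d$, let $E(t)$ be the set of edges $\gamma$ of $F_d$ such that, after removing $\gamma$, the point $t$ is connected to the condition of $\gamma$. Suppose that
$$w_t=1+\sum_{\gamma\in E(t)}\ \sum_{s\in N(\gamma)}w_s\qquad\text{for all }t.\tag{1}$$
If $\gamma_i=(p_i,q_i)$ are the cells of one condition, then $\gamma_i\notin E(q_i)$, and the set $E(q_i)\cup\{\gamma_i\}$ does not depend on $i$. So (1) implies all conditions.

Write $t\to s$ if $w_s$ occurs on the right hand side of (1). It remains to show that this relation has no cycle, for then (1) can be solved recursively. Let a step $t\to s$ come from $\gamma=(p,q)$, so that $t\sim q$. Call the step ordinary if $s\parallel q$. Otherwise $q<s<p$, the cell $\gamma$ belongs to a mixed link, and $t$ is special.

A cycle of ordinary steps would be an alternating cycle. So suppose that a cycle contains steps $t\to r\to s$, where the first is not ordinary and $q<r<p$. By Lemma 1.2.3 there is a point $r'\sim r$ with $q'<r'<p'$, where $(p',q')$ is the other non-short cell of the mixed link.

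By $(*)$ the point $r$ is not special, so $r\to s$ is ordinary. From $s$ the cycle continues by ordinary steps until it meets a point of a triad. By Lemma 1.2.1(c), $s$ is therefore comparable with every point of a triad. It follows that the piece of $r$ is not a triad, so $s\parallel r'$. It also follows that $q'<s<p'$.

Lemma 1.2.3 now gives a point $s'\sim s$ with $q<s'<p$. If $s'$ and $r$ were comparable, the same lemma applied to $(r,q)$ or $(s',q)$ would make $s$ and $r'$ comparable. Hence $r\sim r'\parallel s\sim s'\parallel r$ is an alternating cycle, a contradiction. $\Box$

# Chapter 2. Discrete matrix problems are finite

## 2.1 Covers

Let $\mathcal C$ be a system with a fixed basis of points in each $W_x(c)$. A **grading** is a function $\deg$ from the points to $\mathbb Q$ for which each $\mathcal C(c,d)$ is spanned by homogeneous maps. The gradings form a $\mathbb Q$-vector space. A grading is **trivial** if there are numbers $\alpha_c,\beta_x$ with $\deg p=\alpha_c+\beta_x$ for all points $p$ in $W_x(c)$.

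Given a grading, let $c\langle n\rangle$ be the piece $c$ with all degrees raised by $n\in\mathbb Q$. A **cover** of $\mathcal C$ is a system formed by finitely many pieces $c\langle n\rangle$ and the morphisms of degree zero between them. Its sites are the pairs $(x,j)$ for which some $W_x(c\langle n\rangle)$ is non-zero in degree $j$. Forgetting degrees turns a space of a cover into a $\mathcal C$-space.

**Lemma 2.1.1.** *Let $\mathcal C$ be a discrete system with a grading. Then every cover is discrete, and up to isomorphism every $\mathcal C$-space comes from a cover.*

**Proof:** Let $P$ be a sum of shifted pieces, and let $U$ be a homogeneous subspace in an $\mathrm{Aut}(P)$-orbit $O$. The map $\partial_U$ respects degrees. So the variety $O_0$ of homogeneous subspaces in $O$ has its tangent space at $U$ inside $\partial_U(\mathrm{End}(P)_0)$. Hence every orbit of the automorphisms of degree zero is open in $O_0$, and there are only finitely many of them.

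For the second statement we may assume that $\deg$ is integral. For any $\mathcal C$-space $(P,U)$ it defines an action of $K^*$ on $W(P)$ which normalizes $\mathrm{Aut}(P)$. The divisible group $K^*$ acts trivially on the finite set of orbits. So the stabilizer of $U$ in $\mathrm{Aut}(P)\rtimes K^*$ maps onto $K^*$, and it has a one-parameter subgroup that maps non-trivially to $K^*$.

The group $K^*$ and the scalars on the summands of $P$ form a maximal torus. After moving $U$ within its orbit, the one-parameter subgroup lies in this torus. Then $U$ is homogeneous for suitable rational shifts of the summands. $\Box$

## 2.2 Systems with only trivial gradings

A system is **thin** if $\dim W_x(c)\le1$ for all $x$ and $c$. In this case $\mathrm{End}(c)=K$. It is **directed** if its pieces can be numbered so that $\mathcal C(c_i,c_j)=0$ for $i>j$. Its **graph** has the pieces and sites as vertices, with an edge between $c$ and $x$ if $W_x(c)\neq0$.

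The next theorem is an analogue of the separation criterion of [BLS83]. We use Drozd's theorem [D74] on representations of partially ordered sets: a vectroid with one-dimensional pieces and weakly positive Tits form has only finitely many indecomposable spaces.

**Theorem 2.2.1.** *Let $\mathcal C$ be a discrete, thin and directed system with connected graph, all of whose gradings are trivial. Then every indecomposable $\mathcal C$-space has endomorphism ring $K$.*

**Proof:** Let $c_1,\dots,c_n$ be the pieces, and let $\mathcal C_j$ have the pieces $c_1,\dots,c_j$ and all sites. Let $\mathcal G_j$ be the category of triples $(P,M,\varphi)$, where $P$ is a sum of pieces of $\mathcal C_j$, $M=\bigoplus_xM_x$ is a vector space, and $\varphi:W(P)\to M$ respects sites. Its indecomposable objects are the triples $P_x=(0,K,0)$, with $K$ placed at $x$, and the indecomposable triples with $\varphi$ surjective. The triples with $\varphi$ surjective form a category equivalent to that of the $\mathcal C_j$-spaces $(P,\ker\varphi)$.

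Adjoin the sites to $\mathcal C_j$ as new objects, with $\mathrm{End}(x)=K$ and $\mathrm{Hom}(x,c)=W_x(c)$. Then $\mathcal G_j$ consists of the contravariant functors whose restriction to $\mathcal C_j$ is projective. So $\mathcal G_j$ is a resolving subcategory of a module category. Its indecomposable projective objects are the $P_x$ and the $P_c=(c,W(c),\mathrm{id})$.

Let $\pi:P^j\to c_j$ be minimal right almost split among sums of pieces, and put $R_j=(P^j,W(c_j),\pi)\in\mathcal G_{j-1}$. Then $R_j\to P_{c_j}$ is minimal right almost split in $\mathcal G_i$ for all $i\geq j$. Let $r_j$ be the number of indecomposable summands of $R_j$. No irreducible morphism ends in a $P_x$.

*Step 1: counting the $r_j$.* Given a grading of $\mathcal C_{j-1}$, each summand of $R_j$ can be graded by Lemma 2.1.1, and then shifted arbitrarily. This assigns degrees to the points of $c_j$. The result is a grading of $\mathcal C_j$, since $\mathcal C(c_i,c_j)=\pi\,\mathcal C(c_i,P^j)$ for $i<j$. Each summand has a non-zero part of $W(c_j)$, because $\pi$ is right minimal. So the space of gradings of $\mathcal C$ has dimension at least $\sum r_j$. As all gradings are trivial,
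$$r_1+\dots+r_n\le|X|+n-1.$$

Let $k_j$ be the number of components of the graph of $\mathcal C_j$. Each summand of $R_j$ is supported on one component of the graph of $\mathcal C_{j-1}$, so $k_j\ge k_{j-1}+1-r_j$. Since $k_0=|X|$ and $k_n=1$, all these inequalities are equalities. Thus
$$r_1+\dots+r_j=|X|+j-k_j\qquad\text{for all }j.\tag{2}$$

*Step 2: if $\mathcal G_j$ is finite, its indecomposable objects have endomorphism ring $K$.* In this case $\mathcal G_j$ has almost split sequences [AS81], with translation $\tau$, and its radical is nilpotent. So each non-isomorphism between indecomposable objects is a sum of compositions of irreducible morphisms. In particular, the Auslander-Reiten quiver has at most $k_j$ components. Each of its vertices is periodic or lies in the $\tau$-orbit of a projective.

Form a graph $O$ as follows. Its vertices are the $|X|+j$ orbits of projectives and the connected components of the periodic part. For each arrow $Y\to P$ ending in a projective, an edge joins the classes of $Y$ and $P$.

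Repeatedly replacing $Y\to Z$ by $\tau Z\to Y$ turns any arrow with a non-periodic end into an arrow ending in a projective. So $O$ has at most $k_j$ components. By (2) it has $|X|+j-k_j$ edges. Therefore there are no periodic objects and $O$ is a forest.

Hence we can choose integers $\nu(P)$ such that $\nu(\tau^{-i}P)=\nu(P)+2i$ increases by one along each arrow ending in a projective. It then increases by one along every arrow. The quiver has no oriented cycle, and the claim follows.

*Step 3: each $\mathcal G_j$ is finite.* Let $\mathcal F_j$ be the category of spaces $M=\bigoplus M_x$ together with a subfunctor $M(-)$ of $\bigoplus_x\mathrm{Hom}_K(W_x(-),M_x)$ on $\mathcal C_j$. The functor $\mathcal G_j\to\mathcal F_j$ given by $M(-)=\varphi\circ\mathcal C(-,P)$ is full and dense. The only indecomposable objects it kills are the $(c,0,0)$. As $\mathcal C$ is discrete, $\mathcal F_j$ has finitely many objects for each value of $\dim M$.

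Clearly $\mathcal G_0$ is finite. Assume that $\mathcal G_{j-1}$ is finite. Then $\mathcal F_{j-1}$ is finite, and by Step 2 its indecomposable objects have endomorphism ring $K$. An object of $\mathcal F_j$ is an object $M$ of $\mathcal F_{j-1}$ together with an arbitrary subspace of
$$H(M)=\{\psi:W(c_j)\to M\mid\psi\circ\mathcal C(c_i,c_j)\subseteq M(c_i)\text{ for all }i<j\}.$$
So $H$ defines a discrete vectroid. Its pieces are uniserial over $K$, hence one-dimensional. By Lemma 1.1.2 and Drozd's theorem $\mathcal F_j$ is finite, and so is $\mathcal G_j$. $\Box$

## 2.3 Lines in unit forms

Let $Q$ be an integral quadratic form with $Q(e_i)=1$ for all basis vectors, and let $(-,-)$ be its symmetric bilinear form, so that $(e_i,e_i)=2$. Its graph joins $i\neq j$ if $(e_i,e_j)\ne0$. A **line** is a sequence of distinct vertices in which $(e_i,e_j)$ is $-1$ for consecutive members and $0$ for all other pairs.

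A weakly positive form has only finitely many roots ([D74], see also [R84, 1.0]). The following lemma takes the place of Bongartz's classification of large sincere algebras [Bo82].

**Lemma 2.3.1.** *Fix integers $b$ and $\ell$. Let $Q$ be weakly positive with $\sum_j|(e_i,e_j)|\le b$ for all $i$, and suppose it has a root without zero entries. If the number of vertices is sufficiently large in terms of $b$ and $\ell$, then there is a line with $\ell$ vertices.*

**Proof:** The graph is connected, because of the given root. Let $z$ be a maximal root above it. Then $(z,e_i)\ge0$ for all $i$, and $\sum z_i(z,e_i)=2$. So $(z,e_i)=0$ except at one or two exceptional vertices.

Put $R=\max(2\ell,18)$. Only finitely many forms can occur on balls of radius $R$. Choose $N$ such that each of them which is not positive semidefinite takes a negative value on an integer vector with entries in $[-N,N]$.

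A large graph contains $N^2+1$ disjoint, mutually non-adjacent balls without exceptional vertices. If each of them carried such a vector $v_k$, then $Nz+\sum v_k$ would have non-negative entries and the value $N^2+\sum Q(v_k)<0$. So $Q$ is positive semidefinite on one of these balls $B$.

The quotient of $\mathbb Z^B$ by its radical is an irreducible root lattice. Its rank exceeds $8$, since alternate vertices on a geodesic of length $R$ are orthogonal. So it has type $A$ or $D$, and it embeds into a lattice with an orthonormal basis. We call the basis vectors and their negatives units.

Let $y_1$ be the basis vector at the centre of $B$. Suppose that $y_k$, with $k<R$, is a root supported within distance $k-1$ of the centre. From $(z,y_k)=0$ and $(y_k,y_k)=2$ we obtain a vertex $i$ with $(y_k,e_i)<0$. Weak positivity gives $(y_k,e_i)=-1$, so $y_{k+1}=y_k+e_i$ is a root supported within distance $k$.

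If $y_k$ has image $s-s'$ with units $s,s'$, then $e_i$ has image $s''-s$ or $s'-s''$ for a unit $s''$. Thus we obtain units $s_0,\dots,s_R$ such that each $s_t-s_{t-1}$ is the image of some $e_i$ with $i\in B$.

By weak positivity, no non-trivial non-negative combination of these differences vanishes. Hence the $s_t$ are distinct. Moreover, we cannot have $s_t=-s_u$ and $s_{t'}=-s_{u'}$ with $t<u\le t'<u'$, since then
$$(s_u-s_t)+2(s_{t'}-s_u)+(s_{u'}-s_{t'})=0.$$
So one of the sequences $s_0,\dots,s_\ell$ and $s_\ell,\dots,s_{2\ell}$ is orthonormal, and its differences give a line. $\Box$

## 2.4 Subspaces and submodules

**Theorem 2.4.1.** *A discrete vectroid has only finitely many indecomposable spaces.*

**Proof:** It suffices to bound $\dim W(P)$ for an indecomposable space $(P,U)$. By Lemma 1.2.2 the function of Theorem 1.3.1 is a grading. Its covers are thin and directed, because all gaps are positive.

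Lift $(P,U)$ to a cover by Lemma 2.1.1, keeping only the pieces that occur in the lift. If this system has a non-trivial grading, lift again. Each system obtained is discrete, thin, directed and connected.

Each new system maps onto the pieces and sites of the previous one. If both maps were bijective, the grading would be trivial. So the total number of pieces and sites increases at each step. It never exceeds $2\dim W(P)$, and we reach a system $\mathcal C'$ with only trivial gradings. By Theorem 2.2.1 and Lemma 1.1.2 the dimension vector $z$ of the lift is a root.

The points of $\mathcal C'$ map to $\mathcal P$, injectively on each piece and on each site. If two points at one site have comparable images, then some morphism has a non-zero entry between them. Both properties hold for the vectroid and pass to covers, the second by taking homogeneous components.

Restrict the Tits form of $\mathcal C'$ to the support of $z$. It satisfies the hypothesis of Lemma 2.3.1 with $b$ depending only on $|\mathcal P|$. A line alternates between pieces and sites, and there are no non-zero morphisms between distinct pieces on it. So it maps to an alternating path in $\mathcal P$. By Lemma 1.2.1(b) such a path has at most $|\mathcal P|$ pairs $p_i\sim p_i'$.

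Hence the support of $z$ has bounded size. Only finitely many forms occur, and each has finitely many roots. As $\dim W(P)\le3\sum z_i$, the theorem follows. $\Box$

The next reduction is a variant of the one introduced in [NR75].

**Theorem 2.4.2.** *Let $\mathcal B$ be a finite category, $\Lambda$ an algebra and $W:\mathcal B\to\Lambda\text{-mod}$ a functor. Suppose that, for each $Y$, the group $\mathrm{Aut}(Y)$ has finitely many orbits on the submodules of $W(Y)$. Then the category of pairs $(Y,U)$, with $U$ a submodule of $W(Y)$, is finite.*

**Proof:** We use induction on the length of the functor $W$, the case $W=0$ being clear. Let $V$ be a simple subfunctor. Then $V(Y)\cong S\otimes\mathcal B(c,Y)/\mathrm{rad}(c,Y)$ for a simple module $S$ and an indecomposable object $c$. By induction for $W/V$, the category $\mathcal K$ of pairs $N=(Y,\bar U)$ with $\bar U\supseteq V(Y)$ is finite.

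Put $J=(c,V(c))$ and fix an isomorphism $\iota:V(c)\to S$. Define a contravariant functor on $\mathcal K$ by
$$H(N)=\mathrm{Hom}_\Lambda(\bar U,S)\big/\{\iota\circ W(f)|_{\bar U}\mid f\in\mathcal K(N,J)\}.$$
Note that $H(J)=0$. For $u:\bar U\to S^e$ put
$$E(N,u)=\bigl(Y\oplus c^e,\ \ker\bigl((u,\iota^e):\bar U\oplus V(c)^e\to S^e\bigr)\bigr).$$
Adding $\iota^e\circ W(f)$ to $u$, for $f:N\to J^e$, is compensated by a triangular automorphism of $Y\oplus c^e$. So $E(N,u)$ depends only on the isomorphism class of the pair $(N,\ K^e\to H(N))$ defined by $u$, and it is additive in this pair.

From $E(N,u)$ we recover $N\oplus J^e$ by adding $V(Y\oplus c^e)$ to the submodule. We also recover the span of the components of $(u,\iota^e)$, as the space of maps to $S$ that vanish on the submodule. Thus $E(N,u)$ determines the image of $K^e$ in $H(N)$ up to automorphisms of $N$. It follows that $H$ defines a discrete vectroid. By Theorem 2.4.1, the pairs $E(N,u)$ have only finitely many indecomposable summands altogether.

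Finally, let $(Y,U)$ be any pair. Put $\bar U=U+V(Y)$ and $N=(Y,\bar U)$, and choose a surjection $u:\bar U\to S^e$ with kernel $U$. It is surjective on $V(Y)$, so there is a morphism $s:c^e\to Y$ with $u\circ V(s)=\iota^e$. The triangular automorphism of $Y\oplus c^e$ defined by $s$ shows that $E(N,u)\cong(Y,U)\oplus J^e$. $\Box$

# Chapter 3. Torsion classes and resolving subcategories

## 3.1 Torsion classes

Let $\Gamma$ be an algebra. We need the following results.

**(T1)** [AIR14] A functorially finite torsion class $\mathcal T$ is generated by the sum $T$ of its indecomposable Ext-projective modules. Their number is at most the number of simple modules. If $f$ is a minimal projective presentation of $T$, then $\mathrm{Hom}(f,M)$ is surjective for all $M\in\mathcal T$. Moreover, $\mathcal T=\{M\mid\mathrm{Hom}(M,L)=0\}$ for some module $L$.

**(T2)** [DIJ19, Theorem 3.1], [J15], [DIRRT23, Theorem 4.12] Let $\mathcal T'\subsetneq\mathcal T$ be torsion classes with $\mathcal T'$ functorially finite. Then there is a functorially finite torsion class $\mathcal T''$ with $\mathcal T'\subsetneq\mathcal T''\subseteq\mathcal T$ such that $\{M\in\mathcal T''\mid\mathrm{Hom}(\mathcal T',M)=0\}$ is an exact abelian subcategory, equivalent to the module category of a local algebra.

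**(T3)** [FR04], [IQS18] Let $\mathfrak B$ be a space of linear maps $V\to V'$. For all large $r$, a general element of $\mathfrak B\otimes M_r(K)$ has a kernel of dimension $r\max_{U\subseteq V}(\dim U-\dim\mathfrak BU)$.

A morphism $f:P_1\to P_0$ between projective modules has the **weight**
$$\theta=\dim\mathrm{Hom}(P_0,-)-\dim\mathrm{Hom}(P_1,-),$$
a linear form on dimension vectors. Every integral linear form is a weight. For a real linear form $\theta$ put
$$\varphi_M(\theta)=\max\{\theta(M')\mid M'\text{ is a submodule of }M\}.$$
Part (b) of the next lemma is a theorem of Fei [F23].

**Lemma 3.1.1.**

*(a) If $T$ is as in (T1) and $\theta$ is the weight of its minimal presentation, then $\dim\mathrm{Hom}(T,M)=\varphi_M(\theta)$.*

*(b) Let $\theta$ be the weight defined by $P_1$ and $P_0$. For given $M$, all large $r$ and general $f:P_1^r\to P_0^r$ we have $\dim\mathrm{Hom}(\mathrm{Coker}f,M)=r\varphi_M(\theta)$.*

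**Proof:** If $f$ has weight $\theta$ and $M'\subseteq M$, then $\dim\mathrm{Hom}(\mathrm{Coker}f,M')\ge\theta(M')$. This gives one inequality in each part. In (a) equality is attained at the trace of $T$ in $M$.

For (b), let $\mathfrak B=\mathrm{Hom}(P_1,P_0)$ act from $\mathrm{Hom}(P_0,M)$ to $\mathrm{Hom}(P_1,M)$. Let $M'$ be the sum of the images of the maps in a subspace $U$. Then $U\subseteq\mathrm{Hom}(P_0,M')$ and $\mathfrak BU=\mathrm{Hom}(P_1,M')$. Now apply (T3). $\Box$

The limit in the last step of the next proof is related to the $\tau$-convergence property discussed by Mousavand and Paquette [MP26].

**Theorem 3.1.2.** *Let $L$ be a module over an arbitrary algebra $\Gamma$. If the torsion class $\mathcal T=\{M\mid\mathrm{Hom}(M,L)=0\}$ is discrete, then it is finite. In particular, every discrete functorially finite torsion class is finite.*

**Proof:** Suppose that $\mathcal T$ is discrete and infinite.

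*Step 1: a chain of finite torsion classes.* Put $\mathcal T_0=0$. Given a finite torsion class $\mathcal T_{i-1}\subsetneq\mathcal T$, choose $\mathcal T_i$ by (T2), with abelian subcategory $\mathcal W_i\simeq\Lambda_i$-mod. The local algebra $\Lambda_i$ has finitely many modules of length two. So it is a quotient of $K[x]$, and $\mathcal W_i=\mathrm{add}\,Z$ for some module $Z$.

The modules in $\mathcal T_i$ are the middle terms of exact sequences $0\to Y\to M\to Z'\to0$ with $Y\in\mathcal T_{i-1}$ and $Z'\in\mathcal W_i$. The module $M$ determines the sequence up to isomorphism, because $Y$ is its torsion part. Such a sequence amounts to a morphism from the projective $\mathrm{End}(Z)$-module $\mathrm{Hom}(Z,Z')$ to $\mathrm{Ext}^1(Z,Y)$.

Up to summands in $\mathcal W_i$, the modules $M$ therefore correspond to pairs $(Y,U)$ with $U$ a submodule of $\mathrm{Ext}^1(Z,Y)$. One passes from $U$ to $M$ by a projective cover, so $l(M)$ is bounded in terms of $Y$. As $\mathcal T$ is discrete, Theorem 2.4.2 shows that $\mathcal T_i$ is finite.

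We obtain an infinite chain $\mathcal T_0\subsetneq\mathcal T_1\subsetneq\cdots$ in $\mathcal T$. Let $t_i$ be the torsion radical of $\mathcal T_i$, and let $T_i$ be its module from (T1). The $T_i$ are pairwise non-isomorphic, so $l(T_i)\to\infty$.

*Step 2: for fixed $m$, the number $\dim\mathrm{Hom}(T_m,T_n)$ is bounded as $n\to\infty$.* Let $1\le i\le m\le n$, and let $N$ be an indecomposable summand of $T_n$. Let $B$ be the simple object of $\mathcal W_i$, and put $H=\mathrm{Hom}(B,t_iN/t_{i-1}N)$. For a subspace $V\subseteq H^2$ let $U_V\subseteq N^2$ be the preimage of $B\otimes V\subseteq(t_iN/t_{i-1}N)^2$.

We have $U_V\in\mathcal T_n$, so $\mathrm{Ext}^1(N,U_V)=0$. Hence $N^2\to N^2/U_V$ is a right $\mathrm{add}\,N$-approximation. Two approximations of a module with isomorphic domains are isomorphic. So $N^2/U_V$ determines $V$ up to $\mathrm{Aut}(N^2)$. These quotients lie in $\mathcal T$, and therefore $H$ with the action of $\mathrm{End}(N)$ has finitely many orbits of subspaces in $H^2$.

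A composition series of the $\mathrm{End}(N)$-module $H$ filters $H^2$ by planes, on all of which $\mathrm{Aut}(N^2)$ acts through the same element of $GL_2(K)$. Four lines in a plane have a cross ratio, so $\dim H\le3$.

Thus $t_iN/t_{i-1}N$ has a socle of length at most three in $\mathcal W_i$, and its length in $\mathcal W_i$ is at most $3\dim\Lambda_i$. So $l(t_mT_n)$ is bounded independently of $n$. The claim follows, since $\mathrm{Hom}(T_m,T_n)=\mathrm{Hom}(T_m,t_mT_n)$.

*Step 3: a piecewise quadratic function.* Let $d(\theta)$ be the vector with entries $\varphi_I(\theta)$, where $I$ runs through the indecomposable injective modules. Put
$$\Phi(\theta)=\theta(d(\theta)),\qquad C=\{\theta\mid\varphi_L(\theta)=0\}.$$
The cone $C$ is a finite union of rational polyhedral cones on which $d$ is linear with integer coefficients.

Let $\theta\in C$ be integral. By Lemma 3.1.1(b), for large $r$ the cokernel $M$ of a general $f:P_1^r\to P_0^r$ lies in $\mathcal T$ and has dimension vector $r\,d(\theta)$. The cokernel determines the orbit of $f$ under $\mathrm{Aut}(P_1^r)\times\mathrm{Aut}(P_0^r)$. As $\mathcal T$ is discrete, a general $f$ has an open orbit.

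By the tangent space argument of Section 1.1, every morphism $P_1^r\to P_0^r$ has the form $af-fb$. So $\mathrm{Hom}(f,M)$ is surjective, and
$$r^2\Phi(\theta)=r\theta(M)=\dim\mathrm{End}(M).$$
Consequently $\Phi\ge0$ on $C$, and $d$ vanishes at every rational zero of $\Phi$ in $C$.

*Step 4: the limit.* Let $\theta_n$ be the weight of the minimal presentation of $T_n$. By Lemma 3.1.1(a), $\theta_n\in C$ and $d(\theta_n)$ is the dimension vector of $T_n$. The sequence $\theta_n/l(T_n)$ is bounded. Let $\theta\in C$ be the limit of a subsequence. The entries of $d(\theta)$ have sum $1$.

We have $\theta_m(d(\theta_n))\le\dim\mathrm{Hom}(T_m,T_n)$. Dividing by $l(T_n)$ and using Step 2 gives $\theta_m(d(\theta))\le0$ for all $m$. Dividing by $l(T_m)$ and passing to the limit gives $\Phi(\theta)\le0$. Hence $\Phi(\theta)=0$.

Let $\sigma\subseteq C$ be a rational polyhedral cone on which $d$ is linear and which contains $\theta$ in its relative interior. On $\sigma$ the function $\Phi$ is a rational quadratic form with a minimum at $\theta$. So $\theta$ lies in the radical of this form on the span of $\sigma$, which is a rational subspace. Therefore $\theta$ is a limit of rational zeros of $\Phi$ in $\sigma$. By Step 3 we get $d(\theta)=0$, a contradiction. $\Box$

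## 3.2 The main result

Let $\Omega$ be a functorially finite resolving subcategory of $A$-mod. By [AR91, Section 3], every module in $\Omega$ is a summand of a module filtered by the right $\Omega$-approximations of the simple modules. The dual statement holds for $\Omega^\perp=\{Y\mid\mathrm{Ext}^1(\Omega,Y)=0\}$, and $\Omega$ is the class of all $M$ with $\mathrm{Ext}^1(M,\Omega^\perp)=0$. Hence there is a single module $Y$ with
$$\Omega=\{M\mid\mathrm{Ext}^1(M,Y)=0\}.$$

Let $G\in\Omega$ be a generator, that is $A\in\mathrm{add}\,G$. We write $\mathrm{pd}_GM$ for the projective dimension of $\mathrm{Hom}(G,M)$ over $\mathrm{End}(G)$. It is the least length of a resolution of $M$ by right $\mathrm{add}\,G$-approximations.

**Lemma 3.2.1.** *If $\Omega$ is discrete, then $\Omega_1=\{M\in\Omega\mid\mathrm{pd}_GM\le1\}$ is finite.*

**Proof:** Call a morphism $f:G_1\to G_0$ in $\mathrm{add}\,G$ admissible if it is injective, its cokernel lies in $\Omega$, and the resulting short exact sequence stays exact under $\mathrm{Hom}(G,-)$. The modules in $\Omega_1$ are the cokernels of admissible morphisms. The cokernel determines $f$ up to summands that are isomorphisms.

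The three conditions say in turn that $\mathrm{Hom}(f,DA)$, $\mathrm{Hom}(f,Y)$ and $\mathrm{Hom}(f,\tau G)$ are surjective. For the last one see [ARS95, IV. Corollary 4.4]. So $f$ is admissible if and only if $\mathrm{Hom}(f,I)$ is surjective, where $I=DA\oplus Y\oplus\tau G$.

Put $\Gamma=\mathrm{End}(G)$ and $L=D\mathrm{Hom}(G,I)$. The functor $\mathrm{Hom}(-,G)$ is a duality from $\mathrm{add}\,G$ to the projective $\Gamma$-modules. With $N=\mathrm{Coker}\,\mathrm{Hom}(f,G)$ we have
$$D\,\mathrm{Coker}\,\mathrm{Hom}(f,I)\cong D(\mathrm{Hom}(G,I)\otimes_\Gamma N)\cong\mathrm{Hom}_\Gamma(N,L).$$
Thus $f$ is admissible if and only if $N$ lies in $\mathcal T=\{N\mid\mathrm{Hom}_\Gamma(N,L)=0\}$.

For $N\in\mathcal T$, the minimal projective presentation of $N$ gives an admissible morphism. Let $M_N$ be its cokernel. The assignment $N\mapsto M_N$ is additive and injective on isomorphism classes, and $l(M_N)$ is bounded in terms of $l(N)$. So $\mathcal T$ is discrete, and it is finite by Theorem 3.1.2. Every module in $\Omega_1$ is the sum of some $M_N$ and a module in $\mathrm{add}\,G$. $\Box$

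**Theorem 3.2.2.** *Let $\Omega$ be a functorially finite resolving subcategory of $A$-mod. Assume one of the following.*

*(i) $A$ has finite global dimension.*

*(ii) There is a generator $G\in\Omega$ such that $\mathrm{pd}_G$ is bounded on $\Omega$.*

*(iii) $\Omega$ is closed under submodules.*

*If $\Omega$ is infinite, then there are infinitely many $n$ such that $\Omega$ contains infinitely many non-isomorphic indecomposable modules of length $n$.*

**Proof:** By [K15, Theorem 2.2.14], one such $n$ yields infinitely many. So we have to show that a discrete $\Omega$ is finite.

In case (iii), $D\Omega$ is a functorially finite torsion class, and Theorem 3.1.2 applies. Case (i) is contained in (ii) with $G=A$.

In case (ii) we use induction on a bound $b$ for $\mathrm{pd}_G$. If $b=0$, then $\Omega=\mathrm{add}\,G$. Let $b\ge1$. By Lemma 3.2.1 we have $\Omega_1=\mathrm{add}\,G'$ for a module $G'$, and $G\in\mathrm{add}\,G'$.

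For $M\in\Omega$, a right $\mathrm{add}\,G'$-approximation gives an exact sequence $0\to M'\to G_0'\to M\to0$ in $\Omega$ which stays exact under $\mathrm{Hom}(G,-)$. Hence
$$\mathrm{pd}_GM'\le\max(1,\mathrm{pd}_GM-1).$$
After $b-1$ such steps we reach a module in $\Omega_1$. So $\mathrm{pd}_{G'}\le b-1$ on $\Omega$, and the induction hypothesis completes the proof. $\Box$

## 3.3 Applications and examples

**Corollary 3.3.1.** *The second Brauer-Thrall conjecture holds for*

*(a) every functorially finite resolving subcategory whose modules have finite projective dimension, in particular for $\mathfrak F(\Delta)$ over a quasi-hereditary algebra;*

*(b) ${}^\perp T$ for every cotilting module $T$ of injective dimension at most one, in particular for the Gorenstein projective modules over a Gorenstein algebra of self-injective dimension at most one.*

**Proof:** In (a) the projective dimensions are bounded by those of the approximations of the simple modules, so (ii) holds with $G=A$. The category $\mathfrak F(\Delta)$ is functorially finite and resolving by [R91]. In (b) condition (iii) holds. $\Box$

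For $T=DA$, part (b) is the theorem of Bautista and Bongartz.

**Example 3.3.2.** Over the Kronecker algebra the preprojective modules form a covariantly finite resolving subcategory, and the preinjective modules form a torsion class. Both are infinite and discrete. So contravariant finiteness cannot be omitted from Theorem 3.2.2, and Theorem 3.1.2 does not extend to all torsion classes.

Lemma 3.2.1 holds without any assumption on global dimension. Hypothesis (ii) is needed only to exhaust $\Omega$ in finitely many steps. We do not know whether every discrete $\Omega$ satisfies it. By Theorem 3.2.2, this question is equivalent to the conjecture for arbitrary algebras.
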